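\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Exact asymptotic kinetics of attractive $A+B\rightarrow 0$ reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the long-time kinetics of the one-dimensional reaction
$A+B\rightarrow0$ in which particles at domain boundaries drift toward the
opposite species with velocity $v$. Its exponents were known from a scaling
argument and simulations. For both hard-core and bosonic particles we prove
that the density is $\rho\simeq\cA\,\sigma^{4/3}(vt)^{-1/3}$, where
$\sigma^2$ is the variance of the initial charge per site and
$\cA=(3/2)^{1/3}[\Gamma(2/3)/\Gamma(1/3)]^2$. The mean domain length is
$\ell\simeq\sigma^2/\rho^2$, and the populations of successive domains become
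independent exponential variables. In a local time average, the mean distance
between adjacent opposite particles is $(1/4-3\cA^3)\ell$, and its
distribution is given by a Painlev\'e III transcendent.
\end{abstract}

\maketitle

The two-species annihilation $A+B\rightarrow0$ is a standard example of a
reaction controlled by fluctuations. At equal initial densities the random
local excess of one species outlives the rest, and in low dimensions the
system separates into single-species domains \cite{first,kang}. For diffusing
particles the density then decays as $t^{-d/4}$ for $d<4$. This law has been
proved \cite{bl}, and the lengths characterizing the domains have been
studied in detail \cite{length}.

Much less is known exactly when the motion is not purely diffusive. A common
drift of hard-core (HC) particles gives a $t^{-1/3}$ decay in one dimension
\cite{hardcore}, and long-range forces give still other exponents
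\cite{charged}. Kwon, Yoon, and Kim \cite{kyk} introduced a model in which
particles diffuse inside the domains, while each boundary particle is driven
toward its neighbor of the opposite species. They found $\rho\sim t^{-1/3}$
for the density, $\ell\sim t^{2/3}$ for the domain length, and
$\ell_{AA}\sim t^{1/3}$, $\ell_{AB}\sim t^{2/3}$ for the mean distances
between adjacent like and unlike particles. They later treated a drift that
decays with distance \cite{kyk2}. Both works assume self-similar
trajectories, replace the bulk particles by their mean positions, and test
the outcome by simulation. To our knowledge the exponents have not been
proved, and no amplitude or distribution has been calculated.

In this paper we solve the model of Ref.~\cite{kyk} at long times, without a
scaling assumption. Let $v$ be the drift velocity and $\sigma^2$ the variance
of the initial charge per site. With or without the HC interaction, we prove
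that
\begin{equation}\label{r1}
\begin{gathered}
\rho\simeq\cA\,\sigma^{4/3}(vt)^{-1/3},\\
\cA=\Big(\frac32\Big)^{1/3}\frac{\Gamma(2/3)^2}{\Gamma(1/3)^2}
\approx0.29247,
\end{gathered}
\end{equation}
where $\simeq$ means that the ratio tends to one. The density of adjacent
unlike pairs obeys
\begin{equation}\label{r2}
\rho_{AB}=1/\ell\simeq\rho^2/\sigma^2 .
\end{equation}
The numbers of particles in successive domains, divided by $\sigma^2/\rho$,
converge to independent exponential variables of mean one. After averaging
over the times in $[t,(1+\delta)t]$, for any fixed $\delta>0$,
\begin{equation}\label{r3}
\frac{\ell_{AB}}{\ell}\to\frac14-3\cA^3\approx0.1749,\quad
\rho\,\ell_{AA}\to\frac34+3\cA^3 .
\end{equation}
In the same average the distance between adjacent unlike particles is
asymptotically distributed as $UG$. Here $U$ is uniform on $[0,1]$, and $G$
is independent of $U$ with
\begin{equation}\label{r4}
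\E\,e^{-pG/\ell}=\sqrt{2p}\,\sinh\chi(\tau),\quad
\tau^2=\tfrac{16}{3}\cA^3(2p)^{3/2}.
\end{equation}
The function $\chi$ is the unique solution of
\begin{equation}\label{p3}
\chi''+\chi'/\tau=\sinh\chi
\end{equation}
with $\chi(\infty)=0$ and $\chi=-\frac23\ln\tau+O(1)$ as $\tau\to0$.

The starting point is that the attractive current is an exact gradient. This
links the reaction to the total variation flow, whose relation to the
denoising problem of Ref.~\cite{rof} and to taut strings is well known
\cite{taut,tvf}. Briani {\it et al.} \cite{tvf} obtained qualitative
properties of this flow for Brownian initial data. We solve the flow exactly
for a special random initial state. As in other solvable coarsening models
\cite{bdg} and in Burgers turbulence \cite{burgers}, the solution rests on an
independence property that the dynamics preserves. We then transfer the
solution to the particles, treating in turn the density, the number of
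domains, and the distances. Apart from standard probability theory, the only
result we import is the connection formula of McCoy, Tracy, and Wu
\cite{mtw}.

We consider a ring of $L$ sites. The charge $\eta(x)$ is the number of $A$
minus the number of $B$ particles at $x$. The initial charges $\eta_0(x)$ are
independent and identically distributed, with mean zero and variance
$0<\sigma^2<\infty$. Particles are labeled in their spatial order, and are
relabeled after a hop so as to keep this order. Particle $i$ has charge
$q_i=\pm1$ and hops to the right and left with rates
\begin{equation}\label{rates}
\tfrac12(1\pm vb_i),\qquad b_i=\tfrac12q_i(q_{i-1}-q_{i+1}).
\end{equation}
Thus the central particle of $AAB$ is driven toward $B$, while those of $AAA$
and $BAB$ are unbiased. A hop onto the opposite species annihilates one pair.
In the bosonic model like particles may share a site, and we allow $0<v\le1$.
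In the HC model such hops are suppressed, $\sigma^2=\rho(0)$, and we allow
$1/2<v\le1$. The fully driven rule of Ref.~\cite{kyk} is $v=1$.

The limit $L\to\infty$ is taken first. We drop terms that vanish in this
limit at fixed $t$, and all statements hold for both the upper and the lower
limit in $L$. Brackets $\av{\cdot}$ denote the expectation of a spatial
average, and $\nabla$, $\Delta$ are the lattice gradient and Laplacian.
Constants $C$ may depend on $v$ and on the initial law. A {\it domain} is a
maximal string of like particles. A {\it wall} is a pair of consecutive
unlike particles, and it lasts until one of them is annihilated. Its
{\it gap} $d$ is their distance. We write $w=\rho_{AB}$ for the density of
walls. The numbers of particles and of walls never increase.

Define a height $h$ on the bonds by $\nabla h=\eta$, so that a charge $q$
crossing a bond to the right lowers $h$ there by $q$. Give each bond the
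value $(q_i+q_{i+1})/2$, where $i$ and $i+1$ are the nearest particles on its
two sides. Let $y(x)$ be the mean of the values of the two bonds at $x$, so
that $|y|\le1$. The sum of $q_ib_i$ over the particles at $x$ telescopes to
the value of the left bond minus that of the right bond. The rates
(\ref{rates}) therefore give the current $-\nabla(\eta/2+vy)$, and the drift
of $h$ is
\begin{equation}\label{drift}
\nabla(\eta/2+vy)+\omega .
\end{equation}
For bosons $\omega=0$. For HC particles $\omega$ is the suppressed current.
It satisfies $|\omega|\le1/2$, and it vanishes unless the bond joins two like
particles of which one is driven away from the other.

We shall use the following gambler's ruin bounds. Suppose that a walk always
has forward rate at least $a$ and backward rate at most $a'<a$. Then it ever
retreats by $j$ steps with probability at most $(a'/a)^j$, and it spends a
mean time at most $1/(a-a')$ at any given point. In the HC model this applies
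to the distance between a driven particle and its like neighbor, with
$a=(1+v)/2$ and $a'=1-v/2$. Such pairs are formed only at time zero or by an
annihilation, which forms at most two. Hence
\begin{equation}\label{omega}
\int_0^\infty\av{|\omega|}\,dt\le C .
\end{equation}
This is the only place where $v>1/2$ is needed.

We now introduce the total variation flow and solve it. It is a deterministic
evolution of real charges $\xi_\lambda(x)$ on the infinite lattice, in a time
$\lambda$. Let $z_\lambda$ equal the sign of $\xi_\lambda$ at the charged
sites and be linear between them, and set
\begin{equation}\label{flow}
\partial_\lambda\xi=\Delta z .
\end{equation}
An interval of length $j$ between consecutive charged sites is {\it like} or
{\it unlike} according to their signs. Put $k=0$ for a like interval and
$k=2/j$ for an unlike one. By Eq.~(\ref{flow}), each $|\xi(x)|$ decreases at
the sum of the rates $k$ of its two intervals, until it vanishes for good. We
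take the $\xi_0(x)$ independent with density $e^{-|\xi|}/2$. Sites with
$|\xi_0|>4\lambda$ keep their sign up to time $\lambda$ and cut the line into
finite pieces, so the flow is well defined.

Let $\nabla g_0=\xi_0$, $\zeta=\int_0^\lambda z\,d\lambda'$, and
$g_\lambda=g_0+\nabla\zeta$. Then $\nabla g_\lambda=\xi_\lambda$ and
$|\zeta|\le\lambda$, with $\zeta=\lambda z$ at the charged sites. The density
$r(\lambda)=\av{|\xi_\lambda|}$ satisfies
$-r'=\av{|\Delta z|}=\av{(\nabla z)^2}$. The last quantity can only decrease
when a charge vanishes, so $r$ is convex. Moreover
$\av{\nabla\zeta\,\nabla z}=-\av{\zeta\Delta z}=-\lambda r'$, which
integrates to
\begin{equation}\label{F}
\tfrac12\av{(\nabla\zeta)^2}+\lambda r(\lambda)=\int_0^\lambda r .
\end{equation}

The exponential law has no memory. Given the history of the signs, the
surviving $|\xi(x)|$ therefore remain independent exponential variables of
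mean one. Two adjacent intervals $I,I'$ then merge at rate $k(I)+k(I')$.
Their lengths add, and their types add modulo two. We claim that the
intervals remain independent, with a common law $f$ that solves
\begin{equation}\label{kin}
\partial_\lambda f=2(kf)*f-2kf .
\end{equation}
Initially $f$ gives weight $1/2$ to each interval of length one. Since $k$ is
bounded, Eq.~(\ref{kin}) has a unique solution, which stays a probability
law. To prove the claim, run the flow on a finite ring, and give each pattern
of signs the weight $\prod_if(I_i)$. Its derivative contains the loss term
$-2\sum_ik(I_i)\prod f$ and one gain term for each way of splitting an
interval by an extra charge. These are exactly the terms of the master
equation, and the initial weights are also correct. Letting the ring grow
proves the claim by the renewal theorem, since the mean interval length is
finite, as we see next.

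Let $1-\Phi(p)$ and $\Psi(p)$ be the sums of $fe^{-pj}$ over like and unlike
intervals, respectively, and let $\Theta(p)=\int_p^\infty\Psi$. Equation
(\ref{kin}) becomes
\begin{equation}\label{lap}
\partial_\lambda\Phi=-4\Theta\Psi,\qquad
\partial_\lambda\Psi=-4\Theta\Phi .
\end{equation}
Thus $\Phi^2-\Psi^2$ keeps its initial value $1-e^{-p}$. Writing
$\Phi\pm\Psi=\sqrt{1-e^{-p}}\,e^{\pm\chi}$, we find
$\partial_\lambda\chi=-4\Theta$, and hence the sinh-Gordon equation
\begin{equation}\label{sg}
\partial_p\partial_\lambda\chi=4\sqrt{1-e^{-p}}\,\sinh\chi .
\end{equation}

Let $\beta=\Phi(0)=\Psi(0)$ be the fraction of unlike intervals. The mean
interval length is $(\Phi-\Psi)'(0)=1/(2\beta)$. It follows that $r=2\beta$,
that unlike intervals have density $2\beta^2$, and that the total charge of a
domain is exponential with mean $1/\beta$. The unlike intervals are the local
extrema of $g_\lambda$. We call them {\it plateaus} and denote their width by
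$G$. Differentiating $\ln(\Phi+\Psi)=-4\int_0^\lambda\Theta$ at $p=0$ gives
$(\Phi+\Psi)'(0)=8\beta\int_0^\lambda\beta$, so
\begin{equation}\label{EG}
\E\,G=\frac1{4\beta^2}-4\int_0^\lambda\beta .
\end{equation}
As $\E\,G\ge0$ and $\beta$ decreases, $\beta^3\le1/(16\lambda)$.

Next we show that the flow has a scaling limit. Measure lengths in units of
$\lambda^{2/3}$, charges in units of $\lambda^{1/3}$, and $\zeta$ in units of
$\lambda$. Then $g_0$, set to zero at the origin, converges to a Brownian
motion $W$ of variance $2$ per unit length. By Eq.~(\ref{F}) and the bound on
$\beta$, the function $\zeta$ is tight for locally uniform convergence, and
the positive and negative charges are tight as measures. Any joint limit
$(W,\zeta,\mu_\pm)$ satisfies
\begin{equation}\label{string}
\begin{gathered}
u=W+\zeta',\qquad du=\mu_+-\mu_-,\qquad|\zeta|\le1,\\
\zeta=\pm1\ \text{on the support of }\mu_\pm .
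\end{gathered}
\end{equation}
These are the equations of a taut string in a tube around $\int W$, and they
determine $u$ from $W$. Indeed, the difference $D$ of two solutions $\zeta$
obeys $DD''\ge0$. So $D^2$ is convex and bounded on the line, hence constant,
and $D'=0$. The rescaled profile $g_\lambda$ therefore converges in law to
$u$. The function $u$ is not constant, because $\int W$ does not stay within
a bounded distance of a straight line. Consequently
$\liminf\lambda^{1/3}\beta>0$.

By Eq.~(\ref{EG}) the rescaled widths $G$ are then tight. Take a subsequence
along which $\lambda^{1/3}\beta\to c$ and
$\lambda^{1/3}\Psi(\lambda^{-2/3}p)\to\Psi_*(p)$. Likewise $\Phi$ converges
to $\Phi_*=(p+\Psi_*^2)^{1/2}$. Inside a domain, the position as a function
of the accumulated charge has independent increments with Laplace exponent
$\Phi$, including the rate $\beta$ at which the domain ends. This process
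converges to the one with exponent $\Phi_*$, which increases strictly since
$\Phi_*(\infty)=\infty$. The mean length of a limiting domain together with
its plateau is $(\Phi_*-\Psi_*)'(0)/c=1/(2c^2)$. This equals the limit of the
mean lengths, so the stationary renewal processes converge too.

Hence $u$ consists of independent, alternately rising and falling stretches
with exponential heights of mean $1/c$. They are separated by independent
plateaus with $\E\,e^{-pG}=\Psi_*(p)/c$. Both $c$ and $\Psi_*$ can be read
off from the law of $u$, so they do not depend on the subsequence.

It follows that $\chi(p/n,n^{3/2}\lambda)$ converges as $n\to\infty$,
boundedly on compact sets of positive $p$ and $\lambda$, to a continuous
function of
\begin{equation}
\tau=(32/3)^{1/2}p^{3/4}\lambda^{1/2}
\end{equation}
alone. Integrating Eq.~(\ref{sg}) over a rectangle and passing to the limit
gives $\partial_p\partial_\lambda\chi=4\sqrt p\,\sinh\chi$, which is
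Eq.~(\ref{p3}). At $\lambda=1$ we have $\Psi_*=\sqrt p\,\sinh\chi$. Since
$\Psi_*\le\Psi_*(0)=c$, this implies $\chi(\infty)=0$ and
\begin{equation}\label{small}
e^{\chi}\simeq2c\,(32/3)^{1/3}\tau^{-2/3}\qquad(\tau\to0).
\end{equation}
The conditions stated after Eq.~(\ref{p3}) allow only one solution. The
square of the difference of two solutions is bounded, convex in $\ln\tau$,
and zero at infinity, so it vanishes.

The result of Ref.~\cite{mtw} that we need is the following. For each
$0<\nu<1$, Eq.~(\ref{p3}) has a real solution on $(0,\infty)$ that decays at
infinity and satisfies
\begin{equation}
e^{\chi/2}\simeq2^{3\nu}\,
\frac{\Gamma(\frac{1+\nu}2)}{\Gamma(\frac{1-\nu}2)}\,\tau^{-\nu}
\qquad(\tau\to0).
\end{equation}
Ours must be the one with $\nu=1/3$, and comparison with Eq.~(\ref{small})
gives
\begin{equation}\label{c}
c=2^{-1/3}\cA,\qquad r(\lambda)\simeq2c\lambda^{-1/3}.
\end{equation}
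We shall need two moments of the limiting width. Equation (\ref{EG}) passes
to the limit, because the convergence of the mean lengths implies uniform
integrability. Also
$\int_0^\infty\Psi_*dp=\frac18[\tau\chi']_0^\infty=\frac1{12}$. With the
plateau density $2c^2$, these give
\begin{equation}\label{mom}
2c^2\,\E\,G=\tfrac12-6\cA^3,\qquad 2c^2\,\E\,G^{-1}=c/6 .
\end{equation}

We return to the particles, and begin with a rough bound on the walls. A gap
decreases at rate at least $1$ and increases at rate at most $1$. Call a wall
{\it active} if one of its particles is driven, and {\it passive} otherwise.
For an active wall the two rates differ by at least $v$. For an integer
$R\ge1$ put $d_R=\min(d,R)$. Both $d_R(2R-d_R)$ and $d_R$ have nonpositive
drift. When $d<R$, the drift of the first is at most $-2$, and that of the
second is at most $-v$ if the wall is active. From any moment on, therefore,
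each wall satisfies
\begin{equation}\label{life}
\begin{aligned}
\E[\text{time with }d<R]&\le R^2/2,\\
\E[\text{active time with }d<R]&\le R/v .
\end{aligned}
\end{equation}
An annihilation creates at most one wall, so at most $2\rho(s)$ walls per
site ever exist after time $s$. Walls with $d\ge R$ have density at most
$1/R$. Averaging over $[s,2s]$, we get
\begin{equation}\label{rough}
w(2s)\le1/R+R^2\rho(s)/s .
\end{equation}
The choice $R=\lceil\sqrt{\epsilon s}\,\rceil$ yields, for any $\epsilon>0$,
\begin{equation}\label{intw}
\int_0^tw\le C\sqrt{t/\epsilon}+8\epsilon\int_0^t\rho .
\end{equation}

To compare the particles at time $t$ with the flow, set
\begin{equation}
\kappa=\sigma/\sqrt2,\qquad\lambda=vt/\kappa,\qquad
n=\lceil\lambda^{2/3}\rceil .
\end{equation}
The variables $\eta_0$ and $\kappa\xi_0$ have the same variance. By Donsker's
theorem we can couple them, independently in blocks of $n$ sites, so that the
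largest partial sum of $\eta_0-\kappa\xi_0$ in a block has mean square
$o(n)$. If $\bar e$ is the block average of this difference, then
\begin{equation}\label{couple}
\eta_0=\kappa\xi_0+\nabla e+\bar e,
\end{equation}
with $\av{e^2}=o(n)$ and $\av{\bar e^2}=o(1/n)$. Let $S$ be convolution with
a smooth symmetric probability kernel of width $n^{7/8}$. We use the two test
functions
\begin{equation}
\phi=h_0+\kappa(Sg_\lambda-g_0)-e,\qquad\psi=Sz_\lambda .
\end{equation}
They are known at time zero and are held fixed while the particles move. We
construct $\phi-h_0$ and $\psi$ on the line and restrict them to the ring.
The seam contributes $O(1/L)$ at fixed $t$.

The function $(S-1)g_0$ has mean square $O(n^{7/8})$. Also
$\nabla\phi=\kappa S\xi_\lambda+\bar e$, where
$S\xi_\lambda=S\xi_0+\nabla S\nabla\zeta$ has mean square $O(n^{-3/4})$.
Equations (\ref{F}) and (\ref{c}) thus give
\begin{equation}\label{phi}
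\begin{gathered}
\tfrac12\av{(\phi-h_0)^2}+vt\av{|\nabla\phi|}\le3c\kappa^2n+o(n),\\
t\av{(\nabla\phi)^2}=o(n).
\end{gathered}
\end{equation}

The upper bound on the density comes from a particle version of the usual
variational inequality for gradient flows \cite{brezis}. Each hop changes one
height by $\pm1$, and hops occur at a rate at most $\rho$ per site. By
Eq.~(\ref{drift}),
\begin{align}
\frac{d}{dt}\frac{\av{(h-\phi)^2}}2\le{}&
-\av{(\eta-\nabla\phi)(\eta/2+vy)}\nonumber\\
&+\rho/2+\av{(h-\phi)\omega}.
\end{align}
Put $\Pi=\av{\eta^2}-\rho\ge0$. At an occupied site, $\eta y$ equals $|\eta|$
minus $|\eta|/2$ for each adjoining wall. Since $j\le2+(j^2-j)/4$ for all
$j$, we have $\av{\eta y}\ge\rho-2w-\Pi/4$. We also use
$\eta\nabla\phi/2\le\epsilon\eta^2+(\nabla\phi)^2/(16\epsilon)$. For
$\epsilon\le1/4$ the total coefficient of $\Pi$ is nonpositive, and we obtain
\begin{align}\label{evi}
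\frac{d}{dt}\frac{\av{(h-\phi)^2}}2\le{}&
-(v-\epsilon)\rho+v\av{|\nabla\phi|}+2w\nonumber\\
&+\frac{\av{(\nabla\phi)^2}}{16\epsilon}+\av{(h-\phi)\omega}.
\end{align}

The last term occurs only in the HC model. There we first truncate $\phi-h_0$
at $\pm t^{3/5}$. This affects a fraction $O(t^{-8/15})$ of the bonds, and
the new gradient is at most $\max(|\nabla\phi|,1)$ in modulus, so
Eq.~(\ref{phi}) remains true. An HC hop copies the height of a neighboring
bond, at rate at most one from each side. Up to time $t$, and except with
exponentially small probability, the height of a bond therefore equals an
initial height within distance $2t$. By Hoeffding's inequality,
$|h-h_0|\le t^{3/5}$ except with a probability smaller than any power of $t$.
Since $|h-h_0|$ is also bounded by a Poisson variable of mean $2t$, the
exceptions are negligible. By Eq.~(\ref{omega}), the last term of
Eq.~(\ref{evi}) integrates to $O(t^{3/5})=o(n)$.

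We integrate Eq.~(\ref{evi}), insert Eqs.~(\ref{intw}) and (\ref{phi}), and
let $\epsilon\to0$ after $t\to\infty$. For both models the result is
\begin{equation}\label{upper}
\tfrac12\av{(h_t-\phi)^2}+v\int_0^t\rho\le3c\kappa^2n+o(n).
\end{equation}

For the lower bound, Eq.~(\ref{drift}) gives
\begin{equation}\label{dual}
\frac d{dt}\av{\psi\eta}=v\av{y\Delta\psi}+\tfrac12\av{\eta\Delta\psi}
-\av{\omega\nabla\psi}.
\end{equation}
The first term is at least $-v\av{|\Delta z|}=vr'(\lambda)$. We have
$|\Delta\psi|\le Cn^{-7/4}$ and $|\nabla\psi|\le Cn^{-7/8}$. By
Eqs.~(\ref{upper}) and (\ref{omega}), the other two terms then integrate to
$o(n^{-1/2})$. The initial value is
\begin{equation}
\av{\psi\eta_0}=\kappa\av{z\xi_0}-\kappa\av{\nabla z\,(S-1)g_0}
-\av{e\nabla\psi}+\av{\psi\bar e}.
\end{equation}
Convexity of $r$ gives $\av{(\nabla z)^2}=-r'=O(n^{-2})$, so the last three
terms are $o(n^{-1/2})$ by the Cauchy-Schwarz inequality. Finally
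$\av{z\xi_0}=\av{z\xi_\lambda}-\av{\zeta\Delta z}=r-\lambda r'$. The terms in
$r'$ cancel because $vt=\kappa\lambda$. As $|\psi|\le1$,
\begin{equation}\label{lower}
\rho(t)\ge\av{\psi\eta_t}\ge2c\kappa\,n^{-1/2}-o(n^{-1/2}).
\end{equation}

The time integral of Eq.~(\ref{lower}) already exhausts the right side of
Eq.~(\ref{upper}). Hence $v\int_0^t\rho\simeq3c\kappa^2\lambda^{2/3}$. Since
$\rho$ is monotone, this relation may be differentiated, and
$\rho\simeq2c\kappa\lambda^{-1/3}$. This proves Eq.~(\ref{r1}). Both bounds
are now known to be saturated, so we also have
\begin{equation}\label{close}
\av{(h_t-\phi)^2}=o(n),\qquad\av{|\eta_t|-\psi\eta_t}=o(n^{-1/2}).
\end{equation}
The same proof gives these estimates at any time $t+o(t)$, with the same
$\phi$ and $\psi$.

The first estimate shows that the height, seen from a uniformly chosen site
and rescaled by $n$ in length and $\kappa\sqrt n$ in charge, has the same
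limit $u$ as the flow. Any limits of the rescaled $A$ and $B$ densities
differ by $du$. By Eq.~(\ref{r1}) their sum has mean mass at most $2c$ per
unit length, which is that of $|du|$. They are therefore exactly the positive
and negative parts of $du$. In particular, with probability tending to one,
each plateau enlarged by $\epsilon n$ contains a wall. Thus
$\liminf nw\ge2c^2$.

To prove Eq.~(\ref{r2}) we must exclude additional domains that are too small
to appear in $u$. A bar will denote the average over $[s,2s]$. Equations
(\ref{r1}), (\ref{life}), and (\ref{rough}), with $R$ of order $s^{4/9}$ and
$s^{2/3}$ respectively, give
\begin{equation}\label{act}
w(s)=O(s^{-4/9}),\qquad\bar w_{\rm active}=O(s^{-2/3}).
\end{equation}
Let $m$ be the density of domains with at least two particles. The number of
such domains never increases, and their walls are active. Hence
$m(s)=O(s^{-2/3})$.

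Call a wall {\it $N$-light} if one of its two domains has at most $N$
particles. Consider the sum over all domains of
$\min(\text{population},N+1)$. It never increases, and it drops by at least
one at every annihilation involving a domain of at most $N+1$ particles. Only
such an annihilation can produce $N$-light walls, and it produces at most
three. So the number of walls per site that are ever $N$-light after time $s$
is at most
\begin{equation}\label{count}
w(s)+3(N+1)w(s)\le7Nw(s).
\end{equation}

Passive walls need a separate argument, since the interior of a string
$ABAB\cdots$ feels no attraction. Call a maximal string of consecutive walls
a {\it run}. A passive wall belongs to a run of at least three walls. The end
particles of a run are driven inward, so its span has drift at most $-2v$.
Such a run can arise, or merge with another run, only when a domain with two
or more particles is lost. At most $2m(s)$ of them per site therefore occur
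after time $s$. As in Eq.~(\ref{life}), each spends a mean time at most
$\Lambda/v$ with span below a given $\Lambda$. On average over $[s,2s]$, they
cover in this way a fraction at most $Cm(s)\Lambda^2/s$ of the sites.

Runs of large span are rare. Let $\varphi$ be a smooth bump of height one and
width $Ks^{2/3}$. If its support lies inside a run, then
$|\sum\varphi\eta|\le1$. On the other hand, $\sum\varphi\eta$ evolves by the
three terms of Eq.~(\ref{dual}) and a martingale. Up to time $2s$ the first
term contributes at most $Cs^{1/3}/K$. The other two have mean modulus
$O(1)$, by Eqs.~(\ref{upper}) and (\ref{omega}). The martingale has variance
at most $\sum(\nabla\varphi)^2\int_0^{2s}\rho=O(1)$. Fix $K$ so large that
$C/K\le1$ and that, by the central limit theorem,
$|\sum\varphi\eta_0|>3s^{1/3}$ with probability at least $1/2$.

Now take $J=\lceil\log_2s\rceil$ and $\Lambda=3JKs^{2/3}$. If a site lies in
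a run of span at least $\Lambda$, then $J$ consecutive disjoint bumps on one
side of it lie in the run. This includes the case of a wholly alternating
ring. The initial sums for these bumps are independent, so at a given time
the event has probability at most $2(2^{-J}+CJs^{-1/3})$. Adding the two
cases, the gaps of passive walls cover a mean fraction $O(s^{-1/3}\ln^2s)$ of
the sites. Passive walls are $1$-light, so Eqs.~(\ref{life}), (\ref{act}),
and (\ref{count}) with $R=\lceil s^{3/8}\rceil$ give
\begin{equation}
\bar w_{\rm passive}\le\frac{C\ln^2s}{s^{1/3}R}+\frac{CR^2w(s)}{s}
=o(s^{-2/3}).
\end{equation}
Together with Eq.~(\ref{act}), this shows that $w(s)=O(s^{-2/3})$.

We can now treat all small domains. Take $N=\lceil\epsilon^2s^{1/3}\rceil$
and $R=\lceil s^{2/3}/\epsilon\rceil$. By Eqs.~(\ref{life}) and
(\ref{count}), for large $s$,
\begin{equation}\label{light}
\bar w_{N\text{-light}}\le\bar w_{\rm passive}+\frac1R+\frac{7NRw(s)}{vs}
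\le C\epsilon s^{-2/3}.
\end{equation}
The remaining walls are counted by $\psi$. In each domain $D$ with more than
$N$ particles, choose the particle that minimizes $1-q_i\psi(x_i)$, and call
the minimum $a_D\ge0$. Then $N\sum a_D\le\sum(|\eta|-\psi\eta)$. Between the
chosen particles of adjacent domains, $\psi$ changes by at least
$2-a_D-a_{D'}$. At every time in $[s,2s]$, with $\psi$ built for that time,
we thus have
\begin{align}\label{heavy}
w-w_{N\text{-light}}&\le\tfrac12\av{|\nabla\psi|}
+\av{|\eta|-\psi\eta}/N\nonumber\\
&\le2\beta^2+o(s^{-2/3}).
\end{align}
Here we used Eq.~(\ref{close}) and $\av{|\nabla z|}=4\beta^2$.

By Eq.~(\ref{light}) with $s=t/2$, there is a time in $[(1-\delta)t,t]$ at
which $w_{N\text{-light}}\le C(\epsilon/\delta)t^{-2/3}$. We apply
Eq.~(\ref{heavy}) at that time and use the monotonicity of $w$. Letting
$t\to\infty$, then $\epsilon\to0$, and then $\delta\to0$ gives
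$\limsup nw\le2c^2$. Hence $w\simeq2c^2/n\simeq\rho^2/\sigma^2$, which is
Eq.~(\ref{r2}). The mean number of additional walls in a window of size
$O(n)$ therefore tends to zero. The domains correspond one to one to the
monotone stretches of $u$, and their populations inherit the independent
exponential laws.

It remains to find the gaps. They are not the plateau widths, because the two
boundary particles are in flight across the plateau. Cut $[t,(1+\delta)t]$
into slots of duration $T\simeq t^{5/6}$, and in each slot freeze the flow at
the start of the slot. A {\it flight} is a maximal period within a slot
during which both particles of a given wall are driven. An annihilation
starts at most one flight, unless it lowers the number of walls, when it
starts at most two. The number of flights per site is thus at most
$\frac12[\rho(t)-\rho(t+\delta t)]+O(w\,t/T)$. By Eq.~(\ref{r1}) and the
second identity in Eq.~(\ref{mom}), this equals
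\begin{equation}\label{budget}
[1+o(1)]\sum_{\rm slots}2vT\,w\,\E\,G^{-1},
\end{equation}
where $G$ has the limiting law, expressed in lattice units.

Keep the plateaus whose width, and whose distance from all other plateaus,
are at least $\epsilon n$. For small $\epsilon$ they carry all but an
arbitrarily small part of the sum (\ref{budget}). Enlarge each by
$\epsilon^2n$ on both sides to form a {\it cell}. Let $\nu_P$ be the mean
number of flights that enter the cell $P$ during the slot, given the initial
data. A flight can enter a second cell only if a driven particle retreats by
a distance of order $\epsilon n$, which is exponentially unlikely. So the sum
of the $\nu_P$ per site is also bounded by Eq.~(\ref{budget}). Let $T_P(d)$
be the mean time during which $P$ contains a flight with gap $d$. The
gambler's ruin bound with rates $1\pm v$ gives
\begin{equation}\label{flat}
T_P(d)\le\nu_P/(2v),\qquad1\le d\le(1+2\epsilon)G_P .
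\end{equation}

Divide Eq.~(\ref{flat}) by $G_P$ and sum over $d$, cells, and slots. At any
given time a cell contains exactly one wall, between two large domains, with
probability tending to one. The left side therefore gives
$[1+o(1)]\sum T/G_P$. By Eq.~(\ref{budget}), the right side gives at most the
same amount, up to a relative error that vanishes with $\epsilon$. Thus
Eq.~(\ref{flat}) is asymptotically an equality in this weighted sum. Its
right side does not depend on $d$, so in the time average $d$ is uniform on
$[0,G]$. With $\Psi_*=\sqrt p\,\sinh\chi$ and $\ell\simeq n/(2c^2)$, this
proves Eq.~(\ref{r4}).

Gaps much longer than $n$ cover a negligible fraction of the sites, since $u$
is not constant on any half line. By Eq.~(\ref{mom}), the gaps of the walls
then cover the fraction $\frac12(\frac12-6\cA^3)$. This fraction is
$\ell_{AB}/\ell$, and its complement is $(\rho-w)\ell_{AA}$. This proves
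Eq.~(\ref{r3}).

The amplitude can be checked without the Painlev\'e equation. We only sketch
this check, which is not part of the proof. By Eq.~(\ref{string}), $u$
crosses a level $a$ at the extrema of $\int(W-a)$ whose depth is at least
$2$, in the sense of Neveu and Pitman \cite{np}. Counting these extrema by
crossings of a strip, and integrating over $a$ and the depth, gives
$3c=\int_0^\infty VQ(V)\,dV$. Here $Q(V)$ is the probability that a randomly
accelerated particle, entering a strip of width $2$ at speed $V$, leaves on
the side where it entered. Equation (25) of Bicout and Burkhardt \cite{bb}
can be written as $Q=\Gamma(\frac16,V^3/18)/\Gamma(\frac16)$. It yields
$6c=18^{2/3}\Gamma(\frac56)/\Gamma(\frac16)$, which coincides with
Eq.~(\ref{c}) by the duplication formula.

In summary, the charge profile of the attractive $A+B\rightarrow0$ reaction
converges to the total variation flow of a Brownian path, and the statistics
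of that flow are governed by the sinh-Gordon equation. This proves the
exponents of Ref.~\cite{kyk} and supplies the amplitudes and the
distributions of domain populations and gaps. The HC interaction affects none
of them, and the initial state enters only through $\sigma^2$. For
$\rho_A(0)=\rho_B(0)=0.2$ and $v=1$, the parameters of Ref.~\cite{kyk}, our
formulas give $\rho\simeq0.159\,t^{-1/3}$, $\ell\simeq15.9\,t^{2/3}$, and
$\ell_{AB}\simeq2.78\,t^{2/3}$. We have not removed the time average from
Eqs.~(\ref{r3}) and (\ref{r4}), which would require control of the phase of a
flight at a prescribed time. The HC model with $v\le1/2$ and the
distance-dependent drift of Ref.~\cite{kyk2} are not covered by our proof.

\begin{thebibliography}{99}
\bibitem{first} A. A. Ovchinnikov and Ya. B. Zeldovich, Chem. Phys. {\bf 28},
215 (1978); D. Toussaint and F. Wilczek, J. Chem. Phys. {\bf 78}, 2642
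(1983).
\bibitem{kang} K. Kang and S. Redner, Phys. Rev. Lett. {\bf 52}, 955 (1984).
\bibitem{bl} M. Bramson and J. L. Lebowitz, J. Stat. Phys. {\bf 62}, 297
(1991).
\bibitem{length} F. Leyvraz and S. Redner, Phys. Rev. A {\bf 46}, 3132
(1992).
\bibitem{hardcore} S. A. Janowsky, Phys. Rev. E {\bf 51}, 1858 (1995);
I. Ispolatov, P. L. Krapivsky, and S. Redner, {\it ibid.} {\bf 52}, 2540
(1995). The role of exclusion is revisited by S.-C. Park and F. Thompson,
arXiv:2608.30630.
\bibitem{charged} I. Ispolatov and P. L. Krapivsky, arXiv:cond-mat/9509151.
\bibitem{kyk} S. Kwon, S. Y. Yoon, and Y. Kim, Phys. Rev. E {\bf 73},
025102(R) (2006); arXiv:cond-mat/0506479.
\bibitem{kyk2} S. Kwon, S. Y. Yoon, and Y. Kim, arXiv:cond-mat/0603493.
\bibitem{rof} L. I. Rudin, S. Osher, and E. Fatemi, Physica D {\bf 60}, 259
(1992).
\bibitem{taut} E. Mammen and S. van de Geer, Ann. Statist. {\bf 25}, 387
(1997); P. L. Davies and A. Kovac, {\it ibid.} {\bf 29}, 1 (2001). For the
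renewal structure of the taut string around a Brownian path, rather than
around its integral, see E. Schertzer, arXiv:1509.07343.
\bibitem{tvf} A. Briani, A. Chambolle, M. Novaga, and G. Orlandi,
arXiv:1109.6765; M. Bonforte and A. Figalli, arXiv:1107.2153.
\bibitem{bdg} A. J. Bray, B. Derrida, and C. Godr\`eche, Europhys. Lett.
{\bf 27}, 175 (1994).
\bibitem{burgers} L. Carraro and J. Duchon, Ann. Inst. H. Poincar\'e C
{\bf 15}, 431 (1998); J. Bertoin, Commun. Math. Phys. {\bf 193}, 397 (1998).
\bibitem{mtw} B. M. McCoy, C. A. Tracy, and T. T. Wu, J. Math. Phys.
{\bf 18}, 1058 (1977); see also C. A. Tracy and H. Widom, Commun. Math. Phys.
{\bf 190}, 697 (1998).
\bibitem{brezis} H. Brezis, {\it Op\'erateurs maximaux monotones}
(North-Holland, Amsterdam, 1973).
\bibitem{np} J. Neveu and J. Pitman, in {\it S\'eminaire de Probabilit\'es
XXIII}, Lecture Notes in Mathematics Vol. 1372 (Springer, Berlin, 1989),
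p.~239.
\bibitem{bb} D. J. Bicout and T. W. Burkhardt, J. Phys. A {\bf 33}, 6835
(2000); arXiv:cond-mat/0011263.
\end{thebibliography}

\end{document}
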